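# MAXIMUM FREQUENCY OF OPERATION OF INDUCTORLESS CANONICAL CHUA'S CIRCUITS USING CURRENT FEEDBACK OPERATIONAL AMPLIFIERS

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we ask how fast an inductorless chaotic circuit built from current feedback operational amplifiers (CFOAs) can run. We prove that every sustained oscillation of any circuit of CFOAs, resistors, capacitors and diodes has rms frequency at most an explicit constant $\omega_*$, fixed by the terminal parasitics of one amplifier. The bound allows for saturation and internal poles. We then construct canonical Chua's circuits with a chaotic invariant set whose frequency approaches $\omega_*$. For equal input and compensation capacitances and unloaded voltage outputs this is done without transformers. With ideal transformers it is done for all parameter values. We also realize the circuit of Jothimurugan *et al.* exactly with two CFOAs in place of five. In the standard parasitic model with AD844 values, this design runs their equations 14 times faster than nominal, and no circuit can run them 33 times faster. All results are analytical.

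**Keywords:** canonical Chua's circuit, CFOA, chaos, frequency limit, Tellegen's theorem

## 1. Introduction

The use of chaos in communications and signal generation has created a steady demand for faster chaotic oscillators. Much of this work concerns the Chua's circuit family, whose canonical member reproduces almost every eigenvalue pattern of the family when negative element values are allowed [1, 2]. Two lines of improvement have been pursued. One removes the inductor and lowers the number of amplifiers [3, 4], and an exact realization of the classical circuit with two active elements is now available [5]. The other uses CFOAs to raise the frequency [6, 7]. Jothimurugan *et al.* [8] combined the two for the canonical circuit. With five CFOAs they obtained chaos near 1 MHz in simulation and at 810 kHz in hardware. Following [6], they estimated the frequency from the linearized equations of their own topology.

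Such estimates do not say how much faster a different topology could be. For *linear* active networks this question was studied by Thornton [9] and by Desoer and Kuh [10]. Their bounds concern natural frequencies and do not cover nonlinear oscillations. Yorke's bound on the period [11] is nonlinear, but it involves a Lipschitz constant that small resistors make arbitrarily large. Frequency criteria of Popov type [12] apply to a given linear part. To our knowledge, no bound valid for all CFOA topologies in the nonlinear regime has been given, nor a chaotic circuit proved to approach such a limit. We supply both.

The paper is arranged as follows. Section 2 states the circuit equations and the amplifier model. Section 3 gives the two-CFOA realization. In section 4 we prove the frequency bound and compare the realization with it. Section 5 constructs chaos at the maximum frequency, and section 6 discusses the results and their limitations.

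## 2. Canonical Chua's circuit and the CFOA model

With the sign conventions of [8], the canonical circuit obeys

$$C_1\dot v_1=i_L-g(v_1),\qquad C_2\dot v_2=i_L-g_Nv_2,\qquad L\,\frac{di_L}{dt}=-(v_1+v_2+Ri_L).\tag{1}$$

Here $g$ is odd and continuous, with slope $G_a$ for $|v_1|<B_p$ and slope $G_b$ elsewhere. A circuit *realizes* (1) at speed $\kappa$ if, after a linear change of variables, it obeys (1) with all right sides multiplied by $\kappa$. The values used in [8] for double band chaos are

$$\begin{gathered}C_1=7.5\text{ pF},\quad C_2=60\text{ pF},\quad L=180\ \mu\text{H},\quad R=850\ \Omega,\\ g_N=-0.5\text{ mS},\quad G_a=-1.35\text{ mS},\quad G_b=2.63\text{ mS}.\end{gathered}\tag{2}$$

A CFOA has inputs Y and X, a compensation terminal Z and a voltage output W. With currents directed into the terminals, we model it by

$$\begin{aligned}i_y&=C_y\dot v_y,& i_x&=\varphi(v_x-\mathcal F_1v_y),\\ i_z&=\mathcal F_2i_x+C_z\dot v_z,& i_w&=g_w\big(v_w-\mathcal F_3\psi(v_z)\big).\end{aligned}\tag{3}$$

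The function $\varphi$ is nondecreasing with Lipschitz constant at most $g_x=1/R_x$, and $\psi$ has Lipschitz constant at most 1. They describe current limiting and clipping. The $\mathcal F_k$ are stable rational filters with $|\mathcal F_k(j\omega)|\le1$, which describe the internal poles.

The *standard model* [13] is the case $\varphi(e)=g_xe$, $\psi(v)=v$, $\mathcal F_k=1$. Our upper bounds hold for the general model (3), and our constructions use the standard model. We write $C_p=C_y+C_z$. For numerical illustration we take the typical AD844 values [14]: $R_x=50\ \Omega$, $1/g_w=15\ \Omega$, $C_y=2$ pF and $C_z=4.5$ pF.

An *admissible circuit* is a finite interconnection of such CFOAs, positive capacitors, and resistors whose current is a continuous nondecreasing function of their voltage. This includes linear resistors, diodes, bias currents and leakage. It includes the circuit of [8].

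## 3. Improved canonical Chua's circuit

A CFOA with Y tied to Z is the familiar negative impedance converter [15]. If its X terminal is led to a capacitor, it provides a negative conductance and a gyrator at the same time. Two such converters therefore replace the nonlinear resistor's amplifier, the negative conductor and the floating inductor of [8].

The circuit has three nodes, with voltages $u_k$, total grounded capacitances $c_k$ and total grounded conductances $d_k\ge0$. It is connected as follows.

- CFOA A has Y and Z on node 1, and CFOA B has Y and Z on node 2.
- Both X terminals go to node 3 through series resistors. Including $R_x$, these paths have conductances $g_A,g_B\le g_x$.
- A dead-zone resistor $N$, consisting of two antiparallel diodes and a series resistor, joins node 1 to ground.

The parasitic capacitances are part of $c_1,c_2\ge C_p$, and leakage at Y and Z is part of $d_1,d_2$. Kirchhoff's laws give

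$$\begin{aligned}c_1\dot u_1&=g_A(u_1-u_3)-d_1u_1-N(u_1),\\ c_2\dot u_2&=g_B(u_2-u_3)-d_2u_2,\\ c_3\dot u_3&=g_A(u_1-u_3)+g_B(u_2-u_3)-d_3u_3.\end{aligned}\tag{4}$$

**Theorem 1.** *Let $C_1,C_2,L,R>0$ and $G_b>G_a$. Put $k=\sqrt{c_1C_2/(c_2C_1)}$ and choose $g_B=g_A/k$. Then the circuit (4) realizes (1) exactly at every speed*

$$0<\kappa\le\frac{g_AC_1}{c_1G_m},\qquad G_m=\max\Big\{-G_a,\ -\frac{g_N}{k},\ \frac{1+1/k}{R}\Big\}.\tag{5}$$

*Proof.* Put $\ell=\kappa c_1/C_1$ and choose

$$d_1=g_A+\ell G_a,\qquad d_2=\frac{g_A}{k}+\frac{\ell g_N}{k^2},\qquad d_3=\frac{g_A^2R}{\ell}-g_A\Big(1+\frac1k\Big),$$

$$c_3=\frac{g_A^2L}{\kappa\ell},\qquad N(u)=\ell\,\big(g(u)-G_au\big).$$

Condition (5) says exactly that $d_1,d_2,d_3\ge0$, and $N$ is a dead zone of positive slope. Substitute $u_1=v_1$, $u_2=kv_2$ and $u_3=-\ell i_L/g_A$. The right sides of (4) become

$$\ell\,(i_L-g(v_1)),\qquad (\ell/k)(i_L-g_Nv_2),\qquad g_A(v_1+v_2+Ri_L).$$

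Since $c_1=\ell C_1/\kappa$ and $k^2c_2=\ell C_2/\kappa$, this is (1) at speed $\kappa$. ∎

For the values (2), take $c_1=c_2=C_p=6.5$ pF and $g_A=g_x$. Then $k=\sqrt8$ and $G_m=1.592$ mS, so (5) allows $\kappa\le14.49$. The choice $\kappa=14$ gives:

| Element | Value |
|---|---|
| Series resistors at X of A and B | $0$ and $91.4\ \Omega$ |
| $d_1,\ d_2,\ d_3$ | $3.62,\ 6.31,\ 0.95$ mS |
| $c_3$ | $424$ pF |
| Slope of $N$ | $48.3$ mS |

The design uses two CFOAs, five resistors, two diodes and one external capacitor, which is grounded. Both $v_1$ and $v_2$ are available at the buffered W outputs.

## 4. Circuit equations: maximum frequency of operation

### 4.1. A bound for all topologies

Define

$$\Lambda=\max_{(a,b)\ne0}\frac{g_x(a+b)^2+g_wb^2}{C_ya^2+C_zb^2},\qquad \omega_*=\frac\Lambda2 .\tag{6}$$

Solving this $2\times2$ eigenvalue problem gives

$$\omega_*=\frac14\left[\frac{g_x}{C_y}+\frac{g_x+g_w}{C_z}+\sqrt{\Big(\frac{g_x}{C_y}-\frac{g_x+g_w}{C_z}\Big)^2+\frac{4g_x^2}{C_yC_z}}\ \right].$$

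If all W terminals are open they carry no current, and we may put $g_w=0$. Then

$$\omega_*=\frac{g_x}{2}\Big(\frac1{C_y}+\frac1{C_z}\Big).\tag{7}$$

Let $\langle\cdot\rangle$ be the average over $[0,T]$. Write $(r,s)=\langle rs\rangle-\langle r\rangle\langle s\rangle$ and $\|s\|^2=(s,s)$. Summing over all capacitors, parasitic and external, put

$$S_0=\sum C\|v_C\|^2,\qquad S_1=\sum C\|\dot v_C\|^2 .$$

The quantity $\sqrt{S_1/S_0}$ is the *rms frequency* of the capacitor voltages, weighted by stored energy. An oscillation is *sustained* if $\liminf_{T\to\infty}S_0>0$. A *natural frequency* is a number $s$ for which the circuit, linearized at an operating point, has a solution proportional to $e^{st}$ with some capacitor voltage nonzero.

**Theorem 2.** *The following hold for every admissible circuit, even if ideal transformers are added.*

*(a) Every solution with bounded, Lipschitz node voltages satisfies $S_1\le\omega_*^2S_0+o(1)$ as $T\to\infty$. Hence a sustained oscillation, periodic or chaotic, has limiting rms frequency at most $\omega_*$. A periodic one has fundamental frequency at most $\omega_*$.*

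*(b) Every natural frequency with $\operatorname{Re}s\ge0$ satisfies $|s|+\operatorname{Re}s\le\omega_*$.*

Part (b) applies the linear method of [9, 10] to the CFOA. Part (a) is its nonlinear counterpart, obtained by inserting a Popov multiplier into Tellegen's theorem.

*Proof of (a).* All relations below hold up to $o(1)$. We use three facts about bounded Lipschitz signals.

(i) Exact derivatives average to zero. Thus $(\dot s,G(s))=0$ for continuous $G$, and $(\dot r,s)=-(r,\dot s)$. In particular $\|s\pm t_0\dot s\|^2=\|s\|^2+t_0^2\|\dot s\|^2$.

(ii) The covariance $(r,s)$ is half the double average of $[r(t)-r(t')][s(t)-s(t')]$. Hence $(v,G(v))\ge0$ for nondecreasing $G$. Likewise $(e,\varphi(e))\ge\|\varphi(e)\|^2/g_x$ and $\|\psi(v)\|\le\|v\|$.

(iii) The filters commute with $d/dt$ up to decaying transients, and $\|\mathcal F_ks\|\le\|s\|$ for bounded $s$. The inequality is Plancherel's theorem applied to $s-\langle s\rangle$ cut off to $[0,T]$. The end effects are $o(1)$ because the kernels decay exponentially.

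Fix $t_0>0$. The branch voltages $v+t_0\dot v$ obey Kirchhoff's voltage law. Regarding each CFOA terminal as a branch to ground, Tellegen's theorem gives

$$\sum_{\rm branches}(v+t_0\dot v,\ i)=0.\tag{8}$$

Ideal transformers contribute zero. Resistors contribute nonnegative terms, by (i) and (ii). The capacitors, including all $C_y$ and $C_z$, contribute $t_0S_1$.

For the remaining terms of one CFOA, put $a=\|v_y+t_0\dot v_y\|$ and $b=\|v_z+t_0\dot v_z\|$. Write $v_x=e+\mathcal F_1v_y$, so that $i_x=\varphi(e)$. By (i)–(iii), the X and Z terminals together contribute at least

$$\frac{\|i_x\|^2}{g_x}-(a+b)\|i_x\|\ \ge\ -\frac{g_x}{4}(a+b)^2 .$$

Next put $u=\mathcal F_3\psi(v_z)$. Then $\|u\|\le\|v_z\|$ and $\|\dot u\|\le\|\dot v_z\|$, so $\|u-t_0\dot u\|\le b$. By (i), the W terminal contributes

$$g_w\|v_w\|^2-g_w(v_w,\ u-t_0\dot u)\ \ge\ -\frac{g_w}{4}b^2 .$$

By (6), the sum of these two contributions is at least $-\frac\Lambda4(C_ya^2+C_zb^2)$. Summing over the amplifiers in (8) gives

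$$t_0S_1\le\frac\Lambda4\,(S_0+t_0^2S_1).$$

The choice $t_0=2/\Lambda$ yields $S_1\le\omega_*^2S_0$. For a solution of period $T_0$, Wirtinger's inequality gives $S_1\ge(2\pi/T_0)^2S_0$, which proves the last claim.

*Proof of (b).* Let $\theta=\frac12\arg s$ and $E=\sum C|v_C|^2>0$. Multiply the phasor identity $\sum\bar v\,i=0$ by $e^{-j\theta}$ and take real parts. Resistors contribute nonnegative terms, and capacitors contribute $|s|E\cos\theta$. By the maximum principle $|\mathcal F_k(s)|\le1$, so each CFOA contributes at least

$$\Big(\frac{|i_x|^2}{g_x}+g_w|v_w|^2\Big)\cos\theta-|i_x|(|v_y|+|v_z|)-g_w|v_w||v_z|\ \ge\ -\frac{g_x(|v_y|+|v_z|)^2+g_w|v_z|^2}{4\cos\theta}.$$

Hence $|s|\cos^2\theta\le\Lambda/4$. Since $2|s|\cos^2\theta=|s|+\operatorname{Re}s$, the claim follows. ∎

### 4.2. Comparison with the two-CFOA circuit

The eigenvalues of (1) at the origin solve

$$sC_1+G_a+\Big(sL+R+\frac1{sC_2+g_N}\Big)^{-1}=0.$$

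For the values (2), the left side is negative at $s=1.75\times10^8\ \mathrm{s^{-1}}$ and positive at $1.76\times10^8\ \mathrm{s^{-1}}$. A real eigenvalue lies between these points. By Theorem 2(b), any admissible realization has

$$\kappa\le\omega_*/(3.5\times10^8\ \mathrm{s^{-1}}).\tag{9}$$

For the AD844 values, $\omega_*=1.137\times10^{10}$ rad/s and (9) gives $\kappa\le32.5$. With open W terminals it gives $\kappa<20.7$. The speed 14.49 of section 3 is therefore within a factor 2.3 of every circuit, however large, and within a factor 1.5 of those with open W terminals.

The gap nearly closes when $C_y=C_z$ and the W terminals are open, for then $\omega_*=2g_x/C_p$. Let amplifier A consist of eight CFOAs in parallel, so that $c_1=8C_p$, $g_A=8g_x$, $c_2=C_p$ and $k=8$. Then $G_m=-G_a$, and (5) allows $\kappa=\omega_*/(3.6\times10^8\ \mathrm{s^{-1}})$. This is within 3% of (9).

The bound (9) also shows that the parameters (2) use the amplifiers poorly. At nominal speed they already require $\omega_*/2\pi>55$ MHz, yet they oscillate near 1 MHz [8]. We now show that this loss is not inherent in chaos.

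## 5. Chaos at the maximum frequency

By a *horseshoe* we mean a compact invariant set on which a Poincaré map is semiconjugate to the full shift on two symbols. Such a set has positive topological entropy. Put

$$\omega_0=\frac{2g_x}{C_y+C_z}.$$

**Theorem 3.** *Let $\Omega<\omega_0$. There is an admissible circuit of standard CFOAs, with open W terminals and grounded capacitors, that has the following properties.*

1. *It has a globally attracting three-dimensional invariant subspace, on which it obeys the canonical equations (1) with a biased nonlinear resistor.*
2. *This subspace contains a horseshoe, every orbit of which is a sustained oscillation with $\liminf_{T\to\infty}\sqrt{S_1/S_0}>\Omega$.*

*If ideal transformers and loaded W terminals are allowed, the same holds for every $\Omega<\omega_*$.*

By (7), $\omega_0=\omega_*$ when $C_y=C_z$ and the W terminals are open. **In that case the supremum of the rms frequency of chaos, over all admissible circuits, is exactly $g_x/C_y$.** With ideal transformers the supremum is exactly $\omega_*$ for all parameter values. For the AD844 values without transformers, $\omega_0/\omega_*$ is 0.85 against circuits with open W terminals and 0.54 against all circuits.

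### 5.1. A narrowband canonical circuit

In dimensionless time, consider

$$x'=\eta-\delta f(x),\qquad \eta'=-\xi,\qquad \xi'=\eta-\varepsilon\mu\xi-\varepsilon f(x),\qquad f(x)=|x|-1.\tag{10}$$

For $0<\delta<\varepsilon$, put $v_1=x$, $i_L=\eta/\delta$ and $v_2=(\delta/\varepsilon)\xi-x-\mu\delta\eta$. This turns (10) into (1) with

$$C_1=\frac1\delta,\quad C_2=\frac{\varepsilon}{\delta(\delta-\varepsilon)},\quad L=\frac{\delta^2}{\varepsilon},\quad R=\mu\delta^2,\quad g_N=0,\quad g=f.$$

The value of $C_2$ is negative, as is allowed in [1]. Every physical component below is positive. On any bounded interval, $f$ is a symmetric three-segment characteristic biased so that only one breakpoint is visited.

For $\delta=0$, system (10) becomes

$$x'''+\varepsilon\mu x''+x'=\varepsilon f(x).\tag{11}$$

This is the equation of Linz and Sprott [16], with a small parameter inserted. Homoclinic orbits of other piecewise-linear systems were established in [17]. For smooth systems, their birth from eigenvalues $0,\pm j$ is treated in [18, 19]. We need an integral estimate along the orbit, so we give a direct proof.

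Write $\zeta=\xi+j\eta$ and $\Phi=f(x)+\mu\xi$. For every $\delta$,

$$\zeta'=-j\zeta-\varepsilon\Phi.\tag{12}$$

### 5.2. Homoclinic orbit

**Lemma 1.** *There is a constant $K$ with the following property. For every small $\varepsilon>0$ there is $\mu\in(-\frac12,\frac12)$ such that (11) has an orbit homoclinic to the equilibrium $x=1$, and along this orbit*

$$\int(x-1)^2dt\le K\ln(1/\varepsilon)\int|\zeta|^2dt.\tag{13}$$

*Proof.* All estimates are uniform for $|\mu|\le\frac12$. In $x>0$ the eigenvalues are $\lambda$ and $-\rho\pm j\nu$. In $x<0$ they are $-\lambda_1$ and $\rho_1\pm j\nu_1$. The characteristic polynomials $s^3+\varepsilon\mu s^2+s\mp\varepsilon$ give

$$\lambda,\lambda_1=\varepsilon+O(\varepsilon^3),\qquad \nu,\nu_1=1+O(\varepsilon^2),\qquad 2\rho=\lambda+\varepsilon\mu,\qquad 2\rho_1=\lambda_1-\varepsilon\mu .$$

In particular $\varepsilon/5<\rho,\rho_1<4\varepsilon/5$ and $\rho<\lambda$. Put $m=x+x''$ and $A=|\zeta|$.

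*Step 1: departure.* Follow the unstable solution $x=1-e^{\lambda t}$, $t\le0$. It enters $x<0$ at $t=0$. There $u=x+1$ has the form

$$u=ce^{-\lambda_1t}+\operatorname{Re}\big(Be^{(\rho_1+j\nu_1)t}\big),\qquad (u,u',u'')(0)=(1,-\lambda,-\lambda^2).$$

Applying $(d/dt-\rho_1)^2+\nu_1^2$ at $t=0$ gives

$$\operatorname{Re}B=1-c=\frac{\lambda^2+\lambda_1^2+2\rho_1(\lambda_1-\lambda)}{(\lambda_1+\rho_1)^2+\nu_1^2}=2\varepsilon^2+O(\varepsilon^4).$$

The condition on $u'(0)$ then gives $\operatorname{Im}B=O(\varepsilon^3)$.

Define $T_1$ by $|B|e^{\rho_1T_1}=\frac12$. It depends continuously on $\mu$ and has exact order $\varepsilon^{-1}\ln(1/\varepsilon)$. For $0\le t\le1/\varepsilon$ we have $u'=-c\lambda_1e^{-\lambda_1t}+O(\varepsilon^2)<0$. For $1/\varepsilon\le t\le T_1$ we have $u\le e^{-1}+\frac12+o(1)<1$. So the orbit stays in $x<0$ up to $T_1$, where $(m,A)=(-1,\frac12)+o(1)$.

*Step 2: averaging.* We have $m'=\varepsilon\Phi$ and $x=m+\xi$. By (12), the variables $(m,e^{jt}\zeta)$ obey a system whose right side is $\varepsilon$ times a Lipschitz field, $2\pi$-periodic in $t$. By the first-order averaging theorem [20, Theorem 2.8.1], its solutions stay within $O(\varepsilon)$ of those of the averaged system on bounded intervals of $\tau=\varepsilon t$. With a bar for the mean over $\theta$, the averaged system is

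$$\frac{dm}{d\tau}=M(m,A):=\overline{f(m+A\cos\theta)},\qquad \frac{dA}{d\tau}=-\overline{f(m+A\cos\theta)\cos\theta}-\frac{\mu A}{2}.\tag{14}$$

Define

$$H(m,A)=\int_0^ArM(m,r)\,dr=\frac1{2\pi}\iint_{\xi^2+\eta^2\le A^2}f(m+\xi)\,d\xi\,d\eta .$$

Then $H_A=AM$, and the divergence theorem gives $H_m=A\,\overline{f\cos\theta}$. Therefore

$$\frac{dH}{d\tau}=-\frac\mu2A^2\frac{dm}{d\tau}.\tag{15}$$

The function $M$ equals $|m|-1$ for $A\le|m|$, and it increases strictly to infinity for $A\ge|m|$. So for $|m|<1$, the function $H(m,\cdot)$ has exactly one positive zero, and $M>0$ there. These zeros form an arc from $(-1,1)$ to $(1,1)$. On the segments $m=\mp1$, $0<A\le1$, we have $H=M=0$, and for $\mu=0$ we have $dA/d\tau=\pm A/2$.

For $\mu=0$, the curve formed by the arc and the two segments is thus invariant and free of equilibria. The solution starting at $(-1,\frac12)$ follows it and reaches $(1,\frac14)$ at some time $\tau_1$, with $\int A^2dm>0$.

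Choose $\mu_0\in(0,\frac12)$ so that, for $|\mu|\le\mu_0$, this integral over $[0,\tau_1]$ stays positive and the endpoint stays within $1/20$ of $(1,\frac14)$. Near that point $H=A^2(m-1)/2$. By (15), $m(\tau_1)-1$ is negative for $\mu=\mu_0$ and positive for $\mu=-\mu_0$.

*Step 3: return.* At $T_2=T_1+\tau_1/\varepsilon$, the true values of $(m,A)$ are within $o(1)$ of this endpoint, so $x>0$. As long as $x$ stays positive,

$$x-1=c_2e^{\lambda(t-T_2)}+\operatorname{Re}\big(B_2e^{(-\rho+j\nu)(t-T_2)}\big),$$

where $c_2=m(T_2)-1+O(\varepsilon)$ and $|B_2|=A(T_2)+O(\varepsilon)<1$. The coefficient $c_2$ is continuous in $\mu$. For small $\varepsilon$ it has opposite signs at $\pm\mu_0$, so it vanishes for some $\mu$. For this $\mu$ the orbit remains in $x>0$ and tends to $x=1$.

Finally, $x$ is uniformly bounded on $[0,T_2]$, and the two tails contribute $O(1/\varepsilon)$ to the left side of (13). That side is therefore $O(\varepsilon^{-1}\ln(1/\varepsilon))$. The interval $[T_1,T_2]$ alone contributes a fixed positive multiple of $1/\varepsilon$ to $\int|\zeta|^2dt$. ∎

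### 5.3. Horseshoe and its spectrum

**Lemma 2.** *Take $\varepsilon,\mu$ as in Lemma 1. For all small $\delta>0$, system (10) has a horseshoe. On each of its orbits, $\liminf\langle|\zeta|^2\rangle>0$ and*

$$\langle(x-1)^2\rangle\le2K\ln(1/\varepsilon)\,\langle|\zeta|^2\rangle+o(1)\qquad(T\to\infty).\tag{16}$$

*Proof.* We adapt Shilnikov's argument [21]. First let $\delta=0$. The zeros of $x(t)$ are isolated, since $x=x'=x''=0$ forces $x'''=-\varepsilon$. Difference quotients of solutions obey a linear equation whose bounded coefficient tends to $\operatorname{sign}x(t)$ almost everywhere. By dominated convergence the flow is $C^1$.

Near the equilibrium choose linear coordinates with $w'=\lambda w$ and $z'=(-\rho+j\nu)z$. Take a small cylinder $|w|,|z|\le r$ that the homoclinic orbit meets only in its two tails. We may assume that the orbit leaves at $(w,z)=(r,0)$ and enters at $(0,r)$. A point $(w,re^{j\theta})$ of the side, with $w>0$, reaches the top at

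$$z=r(w/r)^{\sigma}\exp j\big(\theta+(\nu/\lambda)\ln(r/w)\big),\qquad \sigma=\rho/\lambda<1 .$$

The passage from the top back to the side is a local $C^1$ diffeomorphism. It therefore has the form $\tilde\theta=O(|z|)$, $\tilde w=\operatorname{Re}(\bar\chi z)+o(|z|)$ with $\chi\neq0$.

Define $w_k$ by $(\nu/\lambda)\ln(r/w_k)=\arg\chi+k\pi$, and let

$$D_k=\{|\theta|\le\pi/4,\ w_{k+1}\le w\le w_k\}.$$

On the edge $w=w_k$, the return map gives

$$\tilde w=|\chi|\,r\,(w_k/r)^\sigma\big((-1)^k\cos\theta+o(1)\big).$$

The ratio $w_{k+1}/w_k$ is constant and $\sigma<1$. So for large $k$, each of the disjoint rectangles $D_k$, $D_{k+2}$ is mapped into the strip $|\tilde\theta|<\pi/4$, with one horizontal edge going to $\tilde w<0$ and the other to $\tilde w>w_k$. Thus each rectangle covers both. By the theorem on covering relations [22], every bi-infinite sequence of the two rectangles is the itinerary of an orbit. This gives the horseshoe.

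Inside the cylinder a solution is the sum of its stable and unstable parts. Hence, as $k\to\infty$, the integrals of $(x-1)^2$ and $|\zeta|^2$ over one return converge uniformly to those over the homoclinic orbit. Fix $k$ so large that (13) holds strictly on every return with $2K$ in place of $K$.

The return times are now bounded, the returns are transversal, and all the inequalities used are strict on compact sets. They therefore persist for small $\delta$. Summing over successive returns proves the lemma. ∎

Since $|\Phi|\le|x-1|+|\zeta|/2$, equations (12) and (16) give

$$\langle|\zeta'+j\zeta|^2\rangle\le O\big(\varepsilon^2\ln(1/\varepsilon)\big)\,\langle|\zeta|^2\rangle+o(1).\tag{17}$$

So the power spectra of $\xi$ and $\eta$ concentrate at unit frequency as $\varepsilon\to0$.

### 5.4. Circuit realization and proof of Theorem 3

*The ring.* Take four nodes with voltages $u_k$, indexed modulo 4. For each $k$, connect $n$ CFOAs with Y and Z on node $k$ and X on node $k+1$. Let every node have total capacitance $C_r$. Then

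$$C_r\dot u_k=ng_x(u_k-u_{k+1})+ng_x(u_{k-1}-u_k)=ng_x(u_{k-1}-u_{k+1}).$$

The negative conductance of each converter cancels the loss of the preceding one, so the ring is lossless.

Add a conductance $d$ from each node to ground. Inject a current $I_p$ into node 1 and draw it from node 3, and do the same with $I_q$ at nodes 2 and 4. With $p=u_1-u_3$, $q=u_2-u_4$ and $\omega=2ng_x/C_r$,

$$C_r\dot p=-\omega C_rq-dp+2I_p,\qquad C_r\dot q=\omega C_rp-dq+2I_q.\tag{18}$$

The sums $u_1+u_3$ and $u_2+u_4$ decay at the rate $d/C_r$, independently of $p$ and $q$.

*The coupling cells.* A cell consists of two CFOAs whose X terminals are joined by a resistor. Let $v$ be the difference of their Y voltages. The cell delivers a current $\Gamma(v)$ at one Z terminal and draws the same current at the other. Unused Y and Z terminals are grounded.

Any nondecreasing $\Gamma$ with Lipschitz constant below $g_x/2$ can be obtained. Indeed, the resistor must carry $\Gamma(v)$ at the voltage $v-2R_x\Gamma(v)$, and this defines a continuous nondecreasing characteristic. Since $-f(x)=x-(f(x)+x)$ is a difference of nondecreasing functions, two cells produce a small multiple of $-f$.

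*The complete circuit.* Add a node 0 with voltage $u_0$, capacitance $C_0$ and injected current $I_0$. Fix a voltage scale $V$, and put $x=u_0/(\sqrt\varepsilon\,V)$ and $d=\varepsilon\omega C_r$. Choose

$$\begin{aligned}I_p&=\tfrac12\varepsilon\omega C_r\,p,\\ I_q&=\tfrac12\varepsilon\omega C_r\big[(1-\mu)q-Vf(x)\big],\\ I_0&=\sqrt\varepsilon\,\omega C_0\big[p-\delta Vf(x)\big].\end{aligned}$$

These currents need one, three and three cells respectively. For fixed $n$ and $\delta<\varepsilon$, their Lipschitz constants in the node voltages are $O(\sqrt\varepsilon)$. The cells therefore exist for small $\varepsilon$.

The cells load node 0 with $C_0=4C_y+3C_z$, and each ring node with at most $3C_p$. Pad the ring nodes to $C_r=(n+3)C_p$, so that

$$\omega=\frac{n}{n+3}\,\omega_0 .$$

With $\eta=p/V$, $\xi=q/V$ and dimensionless time $\omega t$, equations (18) and $C_0\dot u_0=I_0$ are exactly (10). The subspace $u_1+u_3=u_2+u_4=0$ is invariant and globally attracting.

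*The frequency.* On this subspace $\sum_{k=1}^4u_k^2=V^2|\zeta|^2/2$. On the horseshoe of Lemma 2, up to $o(1)$ as $T\to\infty$,

$$S_0\le\tfrac12C_rV^2\langle|\zeta|^2\rangle+\varepsilon C_0V^2\langle(x-1)^2\rangle,\qquad S_1\ge\tfrac12C_rV^2\omega^2\langle|\zeta'|^2\rangle .$$

By (16), the second term in the bound for $S_0$ is $O(\varepsilon\ln(1/\varepsilon))$ times the first. By (17), $\langle|\zeta'|^2\rangle/\langle|\zeta|^2\rangle$ tends to 1 as $\varepsilon\to0$. Also by (17), $|\langle\zeta\rangle|^2$ is negligible against $\langle|\zeta|^2\rangle$, so the oscillation is sustained. Choose $n$ so that $\omega>\Omega$, then $\varepsilon$ small, and then $\delta$ small. This proves the first assertion of Theorem 3.

*With transformers.* Let $(a,b)$ attain the maximum in (6), and put $E=C_ya^2+C_zb^2$. Define

$$\mathbf v=(v_y,v_z,v_x,v_w)=\Big(a,\ b,\ a-\tfrac{1+j}{2}(a+b),\ \tfrac{1-j}{2}\,b\Big).$$

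Direct substitution gives

$$g_x(\bar v_x+\bar v_z)(v_x-v_y)+g_w\bar v_w(v_w-v_z)=-\tfrac j2\big[g_x(a+b)^2+g_wb^2\big]=-j\omega_*E .$$

Let $p,q$ now be the voltages of two grounded ports, and put $U=p+jq$. Use ideal transformers to impose the terminal voltages $\operatorname{Re}(\mathbf vU)$ on one CFOA and $\operatorname{Im}(\mathbf vU)$ on another. The complex port current is then $E(\dot U-j\omega_*U)$, and $\sum Cv_C^2=E|U|^2$ for this pair.

Connect $n$ such pairs in parallel in place of the ring. Attach the cells between the ports and ground, and pad both ports to the same added capacitance $c$, which does not depend on $n$. We obtain (18) with $C_r=nE+c$, with $\omega=\omega_*nE/(nE+c)$, and with $I_p,I_q$ in place of $2I_p,2I_q$. After doubling these two currents, the argument above applies unchanged. ∎

## 6. Conclusion

We have bounded the frequency of all inductorless CFOA circuits and shown that the canonical Chua's circuit can approach the bound. Firstly, the estimate for one linearized topology in [8] is replaced by a proved limit for periodic and chaotic motion in every topology. Secondly, this limit is exact for $C_y=C_z$ with open voltage outputs, and for all parameter values if ideal transformers are admitted. Thirdly, the equations of [8] are realized with two CFOAs and one external capacitor. The capacitances $C_y$ and $C_z$ serve as circuit elements, and the speed is within a small factor of the optimum.

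The results have limitations. The constructions use the standard model, so they describe hardware only when the internal poles lie well above the rates involved. The AD844 does not meet this condition at the speeds quoted, and those figures compare designs within the model. They are not predictions for that chip. Theorem 3 uses $4n+14$ amplifiers and a biased resistor, and its horseshoe is not shown to be attracting. For general parameters without transformers, we have only placed the maximum frequency between $\omega_0$ and $\omega_*$. Closing this gap and testing the two-CFOA circuit in hardware remain to be done.

## References

[1] Chua LO, Lin GN. Canonical realization of Chua's circuit family. IEEE Trans. Circuits Syst. 1990;37:885–902.

[2] Fortuna L, Frasca M, Xibilia MG. Chua's Circuit Implementations: Yesterday, Today and Tomorrow. World Scientific; 2009.

[3] Morgül Ö. Inductorless realisation of Chua oscillator. Electron. Lett. 1995;31. doi:10.1049/el:19950975.

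[4] Banerjee T. Single amplifier biquad based inductor-free Chua's circuit. arXiv:1210.8409.

[5] Demirkol AS, Ascoli A, Weiher M, Tetzlaff R. Exact inductorless realization of Chua circuit using two active elements. IEEE Trans. Circuits Syst. II 2023;70.

[6] Elwakil AS, Kennedy MP. Improved implementation of Chua's chaotic oscillator using current feedback op amp. IEEE Trans. Circuits Syst. I 2000;47:76–79.

[7] Kiliç R. Experimental study of CFOA-based inductorless Chua's circuit. Int. J. Bifurcation Chaos 2004;14. doi:10.1142/S021812740400996X.

[8] Jothimurugan R, Suresh K, Megavarna Ezhilarasu P, Thamilmaran K. Improved realization of canonical Chua's circuit with synthetic inductor using current feedback operational amplifiers. arXiv:1408.4922.

[9] Thornton RD. Active RC networks. IRE Trans. Circuit Theory 1957;4:78–89.

[10] Desoer CA, Kuh ES. Bounds on natural frequencies of linear active networks. Proc. Symp. Active Networks and Feedback Systems, Polytechnic Institute of Brooklyn; 1960.

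[11] Yorke JA. Periods of periodic solutions and the Lipschitz constant. Proc. Amer. Math. Soc. 1969;22:509–512.

[12] Garber ED. Frequency criteria for the absence of periodic modes. Autom. Remote Control 1967;28.

[13] Senani R, Bhaskar DR, Singh AK, Singh VK. Current Feedback Operational Amplifiers and Their Applications. Springer; 2013.

[14] Analog Devices. AD844 data sheet.

[15] Sedra A, Smith KC. A second-generation current conveyor and its applications. IEEE Trans. Circuit Theory 1970;17:132–134.

[16] Linz SJ, Sprott JC. Elementary chaotic flow. Phys. Lett. A 1999;259:240–245.

[17] Llibre J, Ponce E, Teruel AE. Horseshoes near homoclinic orbits for piecewise linear differential systems in $\mathbb R^3$. Int. J. Bifurcation Chaos 2007;17:1171–1184.

[18] Broer HW, Vegter G. Subordinate Šil'nikov bifurcations near some singularities of vector fields having low codimension. Ergodic Theory Dynam. Systems 1984;4:509–525.

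[19] Baldomá I, Ibáñez S, Seara TM. Hopf-Zero singularities truly unfold chaos. arXiv:1903.09023.

[20] Sanders JA, Verhulst F, Murdock J. Averaging Methods in Nonlinear Dynamical Systems. 2nd ed. Springer; 2007.

[21] Shilnikov LP. A case of the existence of a denumerable set of periodic motions. Sov. Math. Dokl. 1965;6:163–166.

[22] Zgliczyński P, Gidea M. Covering relations for multidimensional dynamical systems. J. Differential Equations 2004;202:32–58.
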